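\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\ra}{\rightarrow}

\title{Adapted polarizations via the exponential map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\nabla)$ be an $n$-dimensional real-analytic Koszul manifold with a complexification $Z$. The polar map continues each geodesic of $M$ to time $i$ in $Z$. Forman and Sz\H{o}ke proved that it pulls $T^{1,0}Z$ back to an adapted polarization on its whole domain, singular points included. We give a short, self-contained proof. The polar map is the ordinary exponential map of $Z$ on imaginary vectors, and the polarization is cut out by $n$ differentials which are rows of an invertible matrix. For left invariant connections this yields a formula for the polarization and the Euler--Arnold criterion for polarization completeness. We also show that the polarization comes from the universal complexification of the group exactly when the map into that complexification is an immersion.
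\end{abstract}

\maketitle

\section{Introduction}

A real-analytic Riemannian metric on $M$ determines a complex structure near the zero section of $TM$, in which every geodesic spans a holomorphic curve \cite{LSz91}, \cite{Sz91}, \cite{GS91}. This \emph{adapted complex structure} exists for any real-analytic Koszul connection \cite{Bi03}, \cite{Sz04}, but it seldom reaches all of $TM$. Its bundle of $(1,0)$ vectors can continue further, as an involutive bundle. Sz\H{o}ke discovered this on symmetric spaces \cite{Sz01}, and Lempert \cite{L19} constructed such bundles by pulling back $T^{1,0}Z$ from a complex manifold $Z$.

The main theorem of Forman and Sz\H{o}ke \cite[Theorem 5.2]{FSz26} is a global result of this kind. If $\nabla$ extends to a holomorphic connection on a complexification $Z$, then the pullback $P$ of $T^{1,0}Z$ by the polar map is an adapted polarization wherever that map is defined. The theorem underlies the examples on Lie groups in \cite{FSz26} and \cite{F26}. Our purpose is to give a simpler proof of it.

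The proof in \cite{FSz26} first studies imaginary time flows and obtains a holomorphic submersion onto $Z$ (Propositions 4.2 and 4.5 there). It shows that a holomorphic foliation induces an involutive bundle on any maximally totally real submanifold (Theorem 3.1), and that the fibers of the submersion induce $P$ (Theorem 3.3). Adaptedness is a separate argument (Proposition 2.6), and regularity along the zero section is quoted from \cite{Sz04}. Lempert's earlier proof, for geodesics that extend over a fixed plane domain, also identifies $P$ with the tangent bundle of the fibers, and obtains involutivity from a general pullback lemma \cite[Proposition 4.3, Lemma 3.1]{L19}.

We keep one ingredient of these proofs: the geodesic flow of $Z$ is holomorphic and invertible. Two observations replace the rest. First, on its whole domain the polar map is $v\mapsto\exp(iv)$, where $\exp$ is the usual real time exponential map of $Z$. The use of the identity theorem that proves this also proves adaptedness. Second, $P$ annihilates the conjugates of the coordinate functions of the polar map, and the chain rule shows that their differentials are independent. This gives the rank and the involutivity together. No foliation or auxiliary bundle has to be constructed, and only the basic theorems on ordinary differential equations are quoted.

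Both observations have precedents. Near the zero section the map $\exp(iv)$ is Bielawski's construction of the adapted complex structure \cite[Proposition 1.1]{Bi03}. Hall and Kirwin \cite{HK11} describe the holomorphic functions of that structure by the time $i$ geodesic flow. Presenting an involutive bundle by first integrals is the standard viewpoint of locally integrable structures \cite{T92}. What we add is that these tools suffice globally, where the polar map is no longer a local diffeomorphism.

Sect.~\ref{S:def} fixes the terminology. In Sect.~\ref{S:main} we prove the theorem of Forman and Sz\H{o}ke in full (Theorem~\ref{T:main}). In Sect.~\ref{S:groups} we derive their results on left invariant connections \cite[Theorems 7.2 and 7.5]{FSz26} from a formula for $P$ (Theorem~\ref{T:group}). Those two statements need a correction when the universal complexification of the group is not an immersion (Example~\ref{Ex}). Their criterion for polarization completeness holds for every Lie group, and we prove it in that generality.

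\section{Adapted structures and polar maps}\label{S:def}

\subsection{Notations}
The terminology is that of \cite{FSz26}. Let $M$ be a real-analytic manifold of dimension $n$ with a real-analytic Koszul connection $\nabla$. We identify $M$ with the zero section of $TM$. For $v\in TM$ let $\gamma_v:I_v\ra M$ be the maximal geodesic with $\dot\gamma_v(0)=v$, and put
$$
\Omega_v:I_v+i\bR\ra TM,\qquad \Omega_v(t+is)=s\dot\gamma_v(t).
$$
A subset of a tangent bundle is a \emph{fiberwise $*$-domain} if it is open, contains the zero section, and is stable under multiplication by numbers in $[0,1]$.

\begin{definition}
Let $N\subset TM$ be open. A smooth involutive complex subbundle $P\subset\bC TN$ is \emph{adapted} if every $\Omega_v$ maps the $(1,0)$ vectors of $\Omega_v^{-1}(N)$ into $P$. If moreover $P$ has rank $n$, it is an \emph{ac-polarization}. A complex structure on $N$ is an \emph{ac-structure} if every $\Omega_v$ is holomorphic on $\Omega_v^{-1}(N)$. The connection is \emph{$\mathcal P$-complete} if $TM$ carries an ac-polarization.
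\end{definition}

\begin{definition}
Let $h:M\ra Z$ be a real-analytic map to a complex manifold. The set $N_i(h,Z)$ consists of those $v\in TM$ for which the germ of $h\circ\gamma_v$ at $0$ extends holomorphically to a neighborhood of the segment $[0,i]$. The \emph{polar map} $\psi_h:N_i(h,Z)\ra Z$ assigns to $v$ the value of this extension at $i$.
\end{definition}

Neighborhoods of $[0,i]$ will always be taken convex.

\subsection{Geodesic flows}
For a complex manifold $Z$ we identify $TZ$ with the holomorphic vector bundle $T^{1,0}Z$, and write $iw$ for $Jw$. In a chart, the geodesic equation of a holomorphic connection $\mathfrak D$ reads
\begin{equation}\label{E:geod}
\ddot z_k+\sum_{l,m}C^k_{lm}(z)\dot z_l\dot z_m=0,
\end{equation}
with holomorphic $C^k_{lm}$. Its solutions in complex time are the holomorphic geodesics. Its solutions in real time are the geodesics of the underlying real connection $\widehat\nabla$.

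Let $c_w$ be the $\widehat\nabla$-geodesic with initial velocity $w\in TZ$. The vectors $w$ for which $c_w$ exists on $[0,1]$ form a fiberwise $*$-domain $\mathcal E$. On $\mathcal E$ put
$$
\Phi(w)=\dot c_w(1),\qquad \exp(w)=c_w(1).
$$
Solutions of \eqref{E:geod} depend holomorphically on their initial data, and running geodesics backwards inverts $\Phi$. So $\exp$ is holomorphic, and $\Phi$ is a biholomorphism onto an open subset of $TZ$.

\section{Complexifications}\label{S:main}

\begin{definition}
A triple $(Z,\mathfrak D,\iota)$ is a \emph{complexification} of $(M,\nabla)$ if $\mathfrak D$ is a holomorphic connection on the complex manifold $Z$ and $\iota:M\ra Z$ is a real-analytic immersion such that $\nabla=\iota^*\widehat\nabla$ and
\begin{equation}\label{E:real}
T_{\iota(p)}Z=\iota_*T_pM\oplus i\,\iota_*T_pM,\qquad p\in M.
\end{equation}
In particular $\iota$ takes geodesics to $\widehat\nabla$-geodesics.
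\end{definition}

\begin{theorem}[Forman--Sz\H{o}ke]\label{T:main}
Let $(Z,\mathfrak D,\iota)$ be a complexification of $(M,\nabla)$, and write $N_i=N_i(\iota,Z)$, $\psi=\psi_\iota$.
\begin{enumerate}
\item[a)] $N_i$ is an open, fiberwise $*$-domain and $\psi$ is real-analytic.
\item[b)] $P=\psi_*^{-1}(T^{1,0}Z)$ is an ac-polarization on $N_i$.
\item[c)] The set $\mathcal S\subset N_i$ where $\psi$ fails to be a local diffeomorphism is real-analytic, has empty interior and misses $M$. The complex structure pulled back by $\psi$ is an ac-structure on $D=N_i\setminus\mathcal S$, and so on any component of $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Define $j:TM\ra TZ$ by $j(v)=i\,\iota_*v$. Then $N=j^{-1}(\mathcal E)$ is a fiberwise $*$-domain, on which $\Psi=\exp\circ j$ is real-analytic. We show that $N_i=N$ and $\psi=\Psi$.

Fix $v\in TM$ and put $\chi=\iota\circ\gamma_v$. Let $\Gamma$ be any holomorphic extension of the germ of $\chi$ to a convex neighborhood of $0$. It satisfies \eqref{E:geod} on a real interval, hence everywhere. So if $t$ is small and $t+is$ lies in the domain of $\Gamma$, the curve $r\mapsto\Gamma(t+irs)$, $0\le r\le1$, is a $\widehat\nabla$-geodesic. Its initial velocity is $is\dot\chi(t)=j(\Omega_v(t+is))$, whence
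\begin{equation}\label{E:key}
\Omega_v(t+is)\in N\qquad\text{and}\qquad\Gamma(t+is)=\Psi(\Omega_v(t+is)).
\end{equation}
If $v\in N_i$, we can take $t+is=i$. As $\Omega_v(i)=v$, this gives $v\in N$ and $\psi(v)=\Psi(v)$.

For arbitrary $v$ we can take for $\Gamma$ the Taylor series of $\chi$ at $0$. By \eqref{E:key}, the real-analytic map $\Psi\circ\Omega_v$ is then holomorphic near $0$. Its domain is connected, being a union of vertical intervals through the points of $I_v$. By the identity theorem, applied to $\bar\partial(\Psi\circ\Omega_v)$,
\begin{equation}\label{E:leaf}
\Psi\circ\Omega_v\text{ is a holomorphic extension of }\chi\text{ to }\Omega_v^{-1}(N).
\end{equation}
If $v\in N$, this domain contains $[0,i]$, so $v\in N_i$.

b) Let $v\in N_i\cap T_pM$. Choose a chart of $M$ at $p$, holomorphic charts of $Z$ at $\iota(p)$ and at $\psi(v)$, and the induced charts on the tangent bundles. In these charts $j(x,y)=(\iota(x),iA(x)y)$, where the complex $n\times n$ matrix $A=\partial\iota/\partial x$ is invertible by \eqref{E:real}. Write $\Phi\circ j=(f,g)$, so that $f=(f_1,\dots,f_n)$ represents $\psi$. With $\Phi'$ the complex Jacobian of $\Phi$, the chain rule gives
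\begin{equation}\label{E:matrix}
\frac{\partial(f,g)}{\partial(x,y)}=\Phi'\cdot\begin{pmatrix}A&0\\ \ast&iA\end{pmatrix}.
\end{equation}
Both factors are invertible. Hence the first $n$ rows of the product, $df_1,\dots,df_n$, are linearly independent over $\bC$. By its definition, near $v$
\begin{equation}\label{E:P}
P=\{X\in\bC TN_i : X\bar f_1=\dots=X\bar f_n=0\}.
\end{equation}
So $P$ is a subbundle of rank $n$. It is involutive, because if two vector fields annihilate $\bar f_k$ then so does their bracket. It is adapted by \eqref{E:leaf}.

c) We have $\psi|_M=\iota$, and $\psi(tv)=c_{j(v)}(t)$ for small $t$. So on $T_{0_p}TM=T_pM\oplus T_pM$ the differential of $\psi$ is $(a,b)\mapsto\iota_*a+i\,\iota_*b$, which is bijective by \eqref{E:real}. Thus $\mathcal S$ misses $M$. Locally $\mathcal S$ is the zero set of the real Jacobian determinant of $\psi$, a real-analytic function. Every component of $N_i$ meets $M$, so $\mathcal S$ has empty interior. On $D$ the map $\psi$ is locally biholomorphic for the pulled back structure, so \eqref{E:leaf} makes $\Omega_v$ holomorphic on $\Omega_v^{-1}(D)$.
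\end{proof}

A complexification is called \emph{$i\bR$-complete} when $N_i(\iota,Z)=TM$. Part b) thus contains \cite[Theorem 5.4]{FSz26}:

\begin{cor}
A connection that has an $i\bR$-complete complexification is $\mathcal P$-complete.
\end{cor}

\section{\texorpdfstring{$\mathcal P$}{P}-complete left invariant connections}\label{S:groups}

\subsection{The Euler--Arnold vector field}
Let $G$ be a real Lie group of dimension $n$, with Lie algebra $\mathfrak g$ and left Maurer--Cartan form $\omega_G$. Put $\mathfrak h=\mathfrak g\otimes\bC$, and identify $TG$ with $G\times\mathfrak g$ by left translations. A left invariant connection $\nabla$ is given by the bilinear map $\alpha(x,y)=(\nabla_xy)_e$ on $\mathfrak g$.

If a curve $\gamma$ has logarithmic derivative $u=\omega_G(\dot\gamma)$, the Leibniz rule in a left invariant frame gives its acceleration as $\dot u+\alpha(u,u)$ (cf.\ \cite{A66}). So the logarithmic derivative of the geodesic with initial vector $(a,x)$ is the trajectory $u_x$ of the \emph{Euler--Arnold vector field}:
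$$
\dot u_x=-\alpha(u_x,u_x),\qquad u_x(0)=x.
$$
Let $U$ be the set of $x\in\mathfrak g$ for which $u_x$ extends to a holomorphic $\mathfrak h$-valued map near $[0,i]$. The vector field is \emph{$i\bR$-complete} if every $u_x$ extends to a neighborhood of $i\bR$. In that case $U=\mathfrak g$.

We use three standard facts.
\begin{enumerate}
\item[(i)] There is a simply connected complex Lie group $H$ with Lie algebra $\mathfrak h$. Each point of $G$ has a neighborhood $V$ with a real-analytic map $\iota:V\ra H$ such that $\iota^*\omega_H=\omega_G$, namely a translate of the local homomorphism integrating $\mathfrak g\subset\mathfrak h$.
\item[(ii)] A curve in a Lie group is determined by one value and its logarithmic derivative. Every holomorphic $\mathfrak h$-valued map $u$ on a convex plane domain is the logarithmic derivative of a holomorphic map into $H$. (Apply \cite[Ch.~3, \S\S5--7]{S97} to the form $u\,d\zeta$.)
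\item[(iii)] For connected $G$, let $\eta:G\ra G_\bC$ be the universal complexification, through which every continuous homomorphism to a complex Lie group factors uniquely and holomorphically. Then $\eta_*\mathfrak g$ is a real form of the Lie algebra of $G_\bC$ \cite{Ho66}. So $m=\dim_\bC G_\bC$ is at most $n$, with equality iff $\eta$ is an immersion.
\end{enumerate}

\subsection{The invariant polarization}

\begin{theorem}\label{T:group}
Let $\nabla$ be a left invariant connection on $G$.
\begin{enumerate}
\item[a)] $G\times U$ is an open, fiberwise $*$-domain and carries a $G$-invariant ac-polarization $P$. If the Euler--Arnold vector field is $i\bR$-complete, then $\nabla$ is $\mathcal P$-complete.
\item[b)] Let $G$ be connected. Then $G\times U\subset N_i(\eta,G_\bC)$. On $G\times U$ the map $\psi_\eta$ is real-analytic, and $P_\eta=(\psi_\eta)_*^{-1}(T^{1,0}G_\bC)$ is a $G$-invariant adapted involutive bundle of rank $2n-m$ containing $P$.
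\item[c)] If in addition $\eta$ is an immersion, then $N_i(\eta,G_\bC)=G\times U$ and $P_\eta=P$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) The complex bilinear extension of $\alpha$ defines a left invariant holomorphic connection $\mathfrak D$ on $H$. A map $\iota$ as in (i) takes left invariant fields to left invariant fields, so $(H,\mathfrak D,\iota)$ is a complexification of $(V,\nabla)$.

For $v=(a,x)\in TV$, the curve $\iota\circ\gamma_v$ has logarithmic derivative $u_x$. If the curve extends holomorphically along $[0,i]$, then so does $u_x$. Conversely, for $x\in U$, fact (ii) gives a holomorphic map $\Gamma_x$ near $[0,i]$ with $\Gamma_x(0)=e$ and logarithmic derivative $u_x$, and $\iota(a)\Gamma_x$ extends the curve. With $F(x)=\Gamma_x(i)$ we obtain
$$
N_i(\iota,H)=V\times U,\qquad\psi_\iota(a,x)=\iota(a)F(x).
$$
By Theorem~\ref{T:main}, $U$ is open and star-shaped, $F$ is real-analytic, and $(\psi_\iota)_*^{-1}(T^{1,0}H)$ is an ac-polarization on $V\times U$. This bundle is the common kernel of the conjugates of the $n$ components of $\psi_\iota^*\omega_H$. The product rule shows that $\psi_\iota^*\omega_H$ equals
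\begin{equation}\label{E:theta}
\theta=\operatorname{Ad}_{F(x)^{-1}}\omega_G+F^*\omega_H.
\end{equation}
The form $\theta$ does not involve $\iota$. It is defined on all of $G\times U$ and is $G$-invariant. So the local polarizations are restrictions of a single $G$-invariant polarization $P=\ker\bar\theta$. It is adapted, because $\Omega_v(t+\zeta)=\Omega_{\dot\gamma_v(t)}(\zeta)$ allows this to be checked over the sets $V$.

b) The complex linear extension of $\eta_*$ is the differential of a holomorphic homomorphism $\rho:H\ra G_\bC$, and it is onto by (iii). For $v=(a,x)\in G\times U$, the map $\eta(a)\rho(\Gamma_x)$ extends $\eta\circ\gamma_v$, by (ii). Therefore
$$
\psi_\eta(a,x)=\eta(a)\rho(F(x)),\qquad\psi_\eta^*\omega_{G_\bC}=\rho_*\theta.
$$
The $m$ components of $\rho_*\theta$ are independent constant linear combinations of the $n$ independent components of $\theta$. So $P_\eta$ is a $G$-invariant bundle of rank $2n-m$. It contains $P$ and is therefore adapted. It is involutive because locally it is the annihilator of $m$ functions, as in \eqref{E:P}.

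c) Now $m=n$, so $P_\eta=P$ and $\rho_*$ is invertible. If $(a,x)\in N_i(\eta,G_\bC)$, then the logarithmic derivative $\rho_*u_x$ extends along $[0,i]$, so $x\in U$.
\end{proof}

\begin{remarks}
The product form of the polar map is familiar for particular invariant metrics, see \cite{HI09} and \cite[Sect.~11]{FSz26}. In \eqref{E:theta} it makes the rank of $P$ visible even without \eqref{E:matrix}: the components of $\theta$ are already independent along the $G$-orbits.

Theorems 7.2 and 7.5 of \cite{FSz26} state, for every connected $G$, that $N_i(\eta,G_\bC)$ is open and that $P_\eta$ is a $G$-invariant ac-polarization on it, and that this set is $TG$ when the Euler--Arnold vector field is $i\bR$-complete. When $\eta$ is an immersion, Theorem~\ref{T:group} contains both theorems. When it is not, part b) shows that $P_\eta$ has rank greater than $n$, so it is not a polarization. (The proof in \cite{FSz26} uses $\rho_*^{-1}(T^{1,0}G_\bC)=T^{1,0}H$, which requires $\ker\rho$ to be discrete.) The example below shows that this case occurs, and that openness can then fail as well. The conclusions on $\mathcal P$-completeness are unaffected, by part a).
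\end{remarks}

\begin{example}\label{Ex}
The following group is a classical one. Let $S$ be the universal cover of $SL(2,\bR)$, let $z$ generate the kernel of the covering, and let $\tau\in S^1$ have infinite order. Put
$$
G=(S\times S^1)/\langle(z,\tau)\rangle.
$$
Since $SL(2,\bC)$ is simply connected, a continuous homomorphism from $G$ to a complex Lie group factors on $S$ through $SL(2,\bC)$. So it kills $z$, hence $\tau$, hence $S^1$. Thus $\eta$ is the map $G\ra G/S^1=SL(2,\bR)\subset SL(2,\bC)$. Here $n=4$ and $m=3$, and $P_\eta$ has rank $5$ on $G\times U$ for every left invariant connection.

Next take linear coordinates $u_1,u_2,u_3$ on $\mathfrak{sl}(2,\bR)$ and $u_4$ on the Lie algebra of $S^1$. Choose $\alpha$ so that the Euler--Arnold system is
$$
\dot u_1=\dot u_2=0,\qquad\dot u_3=u_2u_4,\qquad\dot u_4=u_4^2-u_1^2.
$$
The trajectory through $x_\varepsilon=(2,\varepsilon,0,0)$ has $u_4=-2\tanh2t$, with a pole at $i\pi/4$. The image under $\eta$ of the corresponding geodesic has logarithmic derivative $(2,\varepsilon,u_3)$, where $\dot u_3=\varepsilon u_4$. So $(e,x_\varepsilon)\in N_i(\eta,G_\bC)$ iff $\varepsilon=0$, and $N_i(\eta,G_\bC)$ is not open.
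\end{example}

\end{document}
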